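\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Positivity of Straub's Rational Functions\\ in Three Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Straub (2008) conjectured exactly which symmetric multilinear polynomials in three variables have reciprocals with positive Taylor coefficients. We prove the conjectured positivity for all coefficients outside a single finite set that does not depend on the parameters, and for all coefficients when the quadratic parameter $a$ is at most $-3$.
\end{abstract}

\section{Introduction}
Since Szeg\H{o} (1933), the study of rational functions with positive Taylor coefficients has centered on reciprocals of symmetric multilinear polynomials, usually one example at a time. One such example in each dimension $r\geq 4$, due to Gillis, Reznick and Zeilberger (1983), is the subject of Yu (2019). In three variables we may ask for all examples at once. Let $e_1,e_2,e_3$ be the elementary symmetric polynomials in $x_1,x_2,x_3$. After scaling, the candidates are
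$$h_{a,b}=\frac{1}{1-e_1+ae_2+be_3}.$$
Straub (2008) conjectured that $h_{a,b}$ has only positive coefficients if and only if
\begin{equation}
\label{region}
a\leq 1,\qquad b<6(1-a),\qquad b\leq b^*(a)\equiv 2-3a+2(1-a)^{3/2}.
\end{equation}
These conditions are necessary (Straub and Zudilin 2015). Straub derived their sufficiency for $0\leq a\leq 1$ from the positivity of $h_{0,4}$, a theorem of Askey and Gasper (1977). To our knowledge no point on the boundary of (\ref{region}) with $a<0$ has been settled. The closest work is that of Baryshnikov, Melczer, Pemantle and Straub (2018), who study the diagonal coefficients. For $a\leq 1$ they show that these are eventually positive when $b$ is below a threshold, and infinitely often negative when $b$ is above it. The threshold is $-9a$ for $a\leq -3$ and $b^*(a)$ for $-3\leq a\leq 1$.

We prove Straub's conjecture for all $a\leq -3$ (Theorem~\ref{thm1}). We also extend the eventual positivity above from the diagonal to all coefficients, including on the curve $b=b^*(a)$, $a>-3$, where the denominator has a cone singularity. Consequently, throughout (\ref{region}), all coefficients outside one fixed finite set are positive (Theorem~\ref{thm2}). This falls short of the full conjecture: for $-3<a<0$ finitely many coefficients remain undecided, and we have no explicit bound on their degrees.

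As in Yu (2019), we split the series into homogeneous pieces of which only the smallest are tight. Their positivity comes from MacMahon's master theorem, used for such problems by Ismail and Tamhankar (1979), together with Lieb's (1966) expansion of the permanent of a block matrix. The resulting sums of squares are akin to those of Koornwinder (1978). On the curve $b=b^*(a)$ the new idea is to show that certain weighted partial sums of the coefficients are always nonnegative. Crude exponential estimates then suffice to recover the signs of the coefficients themselves, uniformly in all directions. Section~2 contains the proofs.

\section{Proof of Main Results}
For a power series $f$, we write $f\geq 0$ if its coefficients are nonnegative, and $[\nu]f$ for the coefficient of $x^\nu$. We put $W=\diag(x_1,x_2,x_3)$.

\begin{lemma}
\label{lem1}
Let $P, P'$ be positive semidefinite matrices, let $C$ be a complex matrix, and let
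$$H=\begin{pmatrix} tP & C\\ C^* & tP'\end{pmatrix}.$$
Then $1/\det(I-\diag(w)H)\geq 0$ as a power series in $t$ and $w=(w_1,w_2,\ldots)$.
\end{lemma}
\begin{proof}
By the master theorem, the coefficient of $w^\nu$ is $1/\prod_i\nu_i!$ times the permanent of the matrix obtained from $H$ by repeating the $i$th row and column $\nu_i$ times. That matrix has the same block form, so it is enough to show that $\per H\geq 0$ as a polynomial in $t$.

Let $\beta_{K,L}$ be the permanent of $C$ with the rows in $K$ and the columns in $L$ deleted, or $0$ if this submatrix is not square. Sorting permutations by the rows and columns that they match within the diagonal blocks gives
$$\per H=\sum_{|K|=|K'|,\ |L|=|L'|} t^{|K|+|L|}\,\per P_{K,K'}\,\per P'_{L',L}\ \beta_{K,L}\,\overline{\beta_{K',L'}}.$$
Fix $|K|$ and $|L|$. The arrays $(\per P_{K,K'})$ and $(\per P'_{L',L})$ are Gram matrices of symmetric tensors. We may therefore write $\per P_{K,K'}=\sum_i u_{Ki}\overline{u_{K'i}}$ and $\per P'_{L',L}=\sum_j \overline{v_{L'j}}v_{Lj}$. The corresponding part of the sum is then $t^{|K|+|L|}\sum_{i,j}|\sum_{K,L}u_{Ki}\beta_{K,L}v_{Lj}|^2$.
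\end{proof}

\begin{lemma}
\label{lem2}
Let $V=9XYe_3$ and $D=1-Xe_1-Ye_2+V$. For $j=2,3,\ldots$ we have $D^{-j}\geq 0$ as a power series in $X,Y,x_1,x_2,x_3$.
\end{lemma}
\begin{proof}
Let $J$ be the $3\times 3$ matrix of ones and let $T$ be the skew-symmetric matrix with $T_{12}=T_{23}=T_{31}=1$. The matrices $tJ\pm iT$ have diagonal entries $t$, principal $2\times2$ minors $-1$, and determinant $-9t$. Hence
$$\det(I-W(tJ\pm iT))=1-te_1-e_2+9te_3.$$
Apply Lemma~\ref{lem1} with $P=P'=J$, $C=iT$ and $\diag(w)=W\oplus W$. A rotation that commutes with $W\oplus W$ takes $H$ to $(tJ+iT)\oplus(tJ-iT)$. Thus $(1-te_1-e_2+9te_3)^{-2}\geq 0$. Substituting $Y^{1/2}x$ for $x$ and $XY^{-1/2}$ for $t$ gives $D^{-2}\geq 0$.

Let $E=X\partial_X+Y\partial_Y$. Since $ED=D-1+V$, we have
\begin{equation}
\label{euler}
(E+j)D^{-j}=j(1-V)D^{-j-1},\qquad j\geq 1.
\end{equation}
Dividing by $j(1-V)$ shows that $D^{-j}\geq 0$ implies $D^{-j-1}\geq 0$.
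\end{proof}

Let $B_{p,q}(\kappa)$ be the coefficient of $X^pY^q$ in $(1-Xe_1-Ye_2+\kappa XYe_3)^{-1}$, that is,
\begin{equation}
\label{block}
B_{p,q}(\kappa)=\sum_{j=0}^{\min(p,q)}\frac{(p+q-j)!}{(p-j)!\,(q-j)!\,j!}\,(-\kappa e_3)^j e_1^{p-j}e_2^{q-j}.
\end{equation}
This is a homogeneous polynomial of degree $p+2q$, and $B_{p,0}=e_1^p$. For $a<0$ we have
\begin{equation}
\label{split}
h_{a,b}=\sum_{p,q\geq 0}|a|^q B_{p,q}(b/|a|).
\end{equation}

\begin{lemma}
\label{lem3}
Each coefficient of $B_{p,q}(\kappa)$ is nonincreasing in $\kappa\leq 9$. If $n=p+q$ and $\kappa\leq 9n/(n+1)$, then $B_{p,q}(\kappa)\geq 0$.
\end{lemma}
\begin{proof}
Put $\epsilon=1-\kappa/9\geq 0$. Then $B_{p,q}(\kappa)$ is the coefficient of $X^pY^q$ in $(D-\epsilon V)^{-1}=\sum_{j\geq 0}\epsilon^jV^jD^{-j-1}$. Applying (\ref{euler}) to the term $D^{-1}$, we see that it is also the coefficient of $X^pY^q$ in
$$\frac{D^{-2}}{n+1}+\left(\epsilon-\frac{1}{n+1}\right)VD^{-2}+\sum_{j\geq 2}\epsilon^jV^jD^{-j-1}.$$
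Both claims now follow from Lemma~\ref{lem2}.
\end{proof}

\begin{lemma}
\label{lem4}
Assume $\kappa\leq 8$ and put $\eta=15/2-\kappa$. Up to permuting the variables, the only coefficients of the polynomials $B_{p,q}(\kappa)$ that can be negative are the following.
$$\begin{array}{c|ccccccc}
(p,q) & (1,1) & (2,1) & (1,2) & (4,1) & (3,2) & (2,3) & (1,4)\\
\nu & 111 & 211 & 221 & 222 & 331 & 422 & 333\\
{[\nu]}B_{p,q}(\kappa) & 6-\kappa & 2\eta & 2\eta & 24\eta & 24\eta & 24\eta & 24\eta
\end{array}$$
\end{lemma}
\begin{proof}
By Lemma~\ref{lem3}, to locate the negative coefficients we may take $\kappa=8$ and $p+q\leq 7$. By (\ref{block}) we have $B_{q,p}(x)=e_3^{p+q}B_{p,q}(1/x_1,1/x_2,1/x_3)$, so it suffices to treat $1\leq q\leq p$. We may also assume $\nu_1\geq\nu_2\geq\nu_3\geq 1$, since otherwise only the term $j=0$ of (\ref{block}) contributes.

For $q=1$ and $\nu_1+\nu_2+\nu_3=p+2$,
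$$[\nu]B_{p,1}(\kappa)=\frac{p!}{\prod_i(\nu_i-1)!}\left((p+1)\sum_i\frac{1}{\nu_i}-\kappa\right).$$
For $p=1,\ldots,6$ the minimum of $(p+1)\sum_i 1/\nu_i$ is $6$, $15/2$, $8$, $15/2$, $8$, $49/6$, respectively. The only values below $8$ occur at $\nu=111$, $211$ and $222$.

Six polynomials remain. Expanding (\ref{block}) at $\kappa=8$ gives the following coefficients.
$$\begin{array}{c|l|l}
(p,q) & \nu & [\nu]B_{p,q}(8)\\ \hline
(2,2) & 222,\ 321,\ 411 & 10,\ 0,\ 12\\
(3,2) & 322,\ 331,\ 421,\ 511 & 22,\ -12,\ 14,\ 20\\
(4,2) & 332,\ 422,\ 431,\ 521,\ 611 & 48,\ 59,\ 0,\ 50,\ 30\\
(5,2) & 333,\ 432,\ 441,\ 522,\ 531,\ 621,\ 711 & 240,\ 105,\ 30,\ 181,\ 90,\ 117,\ 42\\
(3,3) & 333,\ 432,\ 441,\ 522,\ 531,\ 621,\ 711 & 52,\ 48,\ 0,\ 0,\ 60,\ 60,\ 0\\
(4,3) & 433,\ 442,\ 532,\ 541,\ 622,\ 631,\ 721,\ 811 & 127,\ 240,\ 105,\ 30,\ 90,\ 185,\ 105,\ 0
\end{array}$$
The one negative entry is $[331]B_{3,2}(\kappa)=180-24\kappa$. The symmetry between $B_{p,q}$ and $B_{q,p}$ supplies the three cases with $q>p$.
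\end{proof}

We turn to the curve $b=b^*(a)$. For $d>0$ define
$$A(d,y)=\begin{pmatrix} d&-1&-1\\ -1&d&-1\\ -1&-1&y\end{pmatrix},\qquad G_{d,y}=\frac{1}{\det(I-WA(d,y))},$$
and write $G_d=G_{d,d}$. With $a=1-d^{-2}$ we have
$$G_d(x)=\frac{1}{1-de_1+(d^2-1)e_2+(2+3d-d^3)e_3}=h_{a,b^*(a)}(dx).$$
The range $-3<a\leq 0$ corresponds to $1/2<d\leq 1$. For any $3\times3$ matrix $A$ and any diagonal matrix $\Theta$,
\begin{equation}
\label{shift}
\det(I-W(A+\Theta))=\det(I-W\Theta)\,\det\left(I-(I-W\Theta)^{-1}WA\right).
\end{equation}
This is a form of the positivity-preserving substitution of Gillis, Reznick and Zeilberger (1983) and Straub (2008).

\begin{lemma}
\label{lem5}
{\rm (i)} If $-3\leq a<1$ and $b\leq b^*(a)$, then $h_{a,b}-h_{a,b^*(a)}\geq 0$.

{\rm (ii)} If $d>0$, $y$ is real and $\alpha=1/d-y$, then $G_{d,y}/(1-\alpha x_3)\geq 0$.
\end{lemma}
\begin{proof}
(i) The polynomial $1/G_{1/2}$ equals $D$ at $X=1/2$, $Y=3/4$. By Lemma~\ref{lem2}, and by (\ref{shift}) with $\Theta=(d-1/2)I$, we have $G_d^j\geq 0$ for all $d\geq 1/2$ and $j\geq 2$. Now use
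$$h_{a,b}-h_{a,b^*(a)}=\sum_{j\geq 1}(b^*(a)-b)^je_3^j\,h_{a,b^*(a)}^{j+1}.$$

(ii) The series is the reciprocal of $\det(I-\diag(x_1,x_2,x_3,x_3)(A(d,y)\oplus\alpha))$. Rotate the last two coordinates through $\pi/4$, which does not change the diagonal matrix. Group one of the two new coordinates with the first coordinate, and the other with the second. Both diagonal blocks of the resulting symmetric matrix equal
$$\begin{pmatrix} d & -1/\sqrt{2}\\ -1/\sqrt{2} & 1/(2d)\end{pmatrix},$$
which is positive semidefinite. Lemma~\ref{lem1} applies with $t=1$.
\end{proof}

Fix $d_*\in(1/2,1]$. For a constant $\delta\in(0,1/2)$ put $y=d-\delta$ and $\alpha=1/d-y$. Since $1/d_*-d_*<1+d_*$, we can choose $\delta$ so small that $\alpha<1+y$ at $d=d_*$. There are then a compact neighborhood $U$ of $d_*$ in $(1/2,1]$ and constants $0<\xi_0<\xi<\xi'<\xi_1<1$ such that
\begin{equation}
\label{xi}
\frac{\alpha}{\alpha+\delta}\leq \xi_0,\qquad \frac{1+y}{1+y+\delta}\geq \xi_1\qquad (d\in U).
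\end{equation}
In the next two lemmas, all constants are uniform in $d\in U$.

Write $z=x_3$ and let $S(z)=\sum_i S_iz^i$ be the coefficient of $x_1^kx_2^l$ in $G_{d,y}/(1-\alpha z)$. By Lemma~\ref{lem5}, $S_i\geq 0$. Put $Z=z/(1-yz)$. Eliminating the third row and column of $A(d,y)$ leaves a $2\times 2$ matrix with diagonal entries $d+Z$ and off-diagonal entries $Z-1$. Hence
\begin{equation}
\label{S}
S(z)=\frac{(d+Z)^{k+l}\,\Psi(s)}{(1-yz)(1-\alpha z)},\qquad \Psi(s)=\sum_{j}\binom{k}{j}\binom{l}{j}s^j,\qquad s=\left(\frac{1-Z}{d+Z}\right)^2.
\end{equation}
The radius of convergence of $S$ exceeds $z_0\equiv 1/(1+y)$, uniformly in $d\in U$, and $Z=1$ at $z=z_0$.

\begin{lemma}
\label{lem6}
There is an $\epsilon>0$ such that, if $d\in U$, $l\leq m\leq k$ and $m$ is large enough, then some $z\in(0,z_0)$ satisfies
$$\sum_{\xi m<i<\xi' m}S_iz^i\geq \epsilon S(z).$$
\end{lemma}
\begin{proof}
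Let $M$ be a random variable that equals $i$ with probability $S_iz^i/S(z)$. With $\vartheta=z\,d/dz$, its mean is $\vartheta\log S$ and its variance is $\vartheta^2\log S$. The mean increases with $z$, starting from $0$. Since $\vartheta Z=Z(1+yZ)$, formula (\ref{S}) shows that at $z_0$ it is at least $(k+l)(1+y)/(1+d)\geq \xi_1m$. Choose $z\in(0,z_0)$ so that the mean is $(\xi+\xi')m/2$. It suffices to show that every sequence of $(d,k,l,m)$ with $m\to\infty$ has a subsequence along which $\Pr(\xi<M/m<\xi')$ is bounded away from $0$.

Let $\mu$ and $\sigma^2$ be the mean and variance of the distribution $\pi_j\propto\binom kj\binom lj s^j$. The polynomial $\Psi$ is a transformed Jacobi polynomial and has only real roots. Thus $\pi$ is the law of a sum of independent Bernoulli variables, and $\sigma^2\leq\mu$. Also $\mu\leq l$. The relation $(j+1)^2\pi_{j+1}=s(k-j)(l-j)\pi_j$ gives $\mu^2\leq\sum_j j^2\pi_j\leq kls$. We have
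$$\vartheta\log\Psi=\mu\,\vartheta\log s,\qquad \vartheta^2\log\Psi=\sigma^2(\vartheta\log s)^2+\mu\,\vartheta^2\log s,$$
where $\vartheta\log s=O(Z/(1-Z))$ and $\vartheta^2\log s=O(Z/(1-Z)^2)$. So for all $Z\in(0,1)$, with positive constants $c$ and $C$,
\begin{equation}
\label{moments}
\mathrm{E}M\geq ckZ-\frac{ClZ}{1-Z},\qquad \mathrm{Var}\,M\leq C\left(1+kZ+\frac{\mu Z}{(1-Z)^2}\right).
\end{equation}
After passing to a subsequence, one of three cases occurs.

Suppose $k/m\to\infty$. By (\ref{moments}), the mean at $Z=1/2$ eventually exceeds $m$, so our choice of $z$ has $Z<1/2$. Then (\ref{moments}) gives $kZ=O(m)$ and $\mathrm{Var}\,M=O(m)$. Chebyshev's inequality settles this case.

Suppose $k=O(m)$ and $m(1-Z)\to\infty$. Then $\mu\leq\sqrt{kls}=O(m(1-Z))$. Hence $\mathrm{Var}\,M=O(m/(1-Z))=o(m^2)$, and Chebyshev's inequality applies again.

Finally, suppose that $d$, $k/m$, $l/m$ and $m(1-Z)$ all have finite limits. For fixed real $t$, replacing $z$ by $ze^{t/m}$ increases $Z$ by $(1+y)t/m+o(1/m)$. Afterwards $4kls\to(c_1-c_2t)^2$, with constants $c_1,c_2$ that do not depend on $t$. The $j$th term of $\Psi$ is at most $(kls)^j/j!^2$, so by dominated convergence $\Psi(s)\to I_0(c_1-c_2t)$. Here
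$$I_0(u)=\sum_{j\geq0}\frac{(u/2)^{2j}}{j!^2}=\frac{1}{\pi}\int_0^\pi e^{u\cos\phi}\,d\phi.$$
It follows from (\ref{S}) that, for some constant $c_3$ and all real $t$,
$$\mathrm{E}\,e^{tM/m}=\frac{S(ze^{t/m})}{S(z)}\to e^{c_3t}\,\frac{I_0(c_1-c_2t)}{I_0(c_1)}.$$
The limit is the moment generating function of $c_3-c_2\cos\phi$, where $\phi$ has density proportional to $e^{c_1\cos\phi}$ on $[0,\pi]$. Thus $M/m$ converges in distribution to a law with mean $(\xi+\xi')/2$ whose support is an interval or a point. Such a law gives positive mass to every neighborhood of its mean.
\end{proof}

\begin{lemma}
\label{lem7}
For every compact set $\mathcal K\subset(1/2,1]$ there is an $N$ such that, for all $d\in\mathcal K$, every coefficient of $G_d$ of total degree at least $N$ is positive.
\end{lemma}
\begin{proof}
By compactness it suffices to treat $d\in U$. By symmetry we need only consider the coefficients $g$ of $x_1^kx_2^lx_3^m$ with $l\leq m\leq k$.

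Assume first that $m$ is large. The coefficient of $x_1^kx_2^lx_3^i$ in $G_{d,y}$ is $S_i-\alpha S_{i-1}$, where $S_{-1}=0$. Take $z$ as in Lemma~\ref{lem6} and put $v_i=\binom mi\delta^{m-i}z^{-i}$. By (\ref{shift}) with $\Theta=\diag(0,0,\delta)$,
$$g=\sum_{i=0}^m\binom mi\delta^{m-i}(S_i-\alpha S_{i-1})=\sum_{i=0}^m\left(1-\frac{\alpha(m-i)}{\delta(i+1)}\right)v_i\,S_iz^i.$$
By (\ref{xi}), $\alpha/\delta\leq\xi_0/(1-\xi_0)$. Hence the last factor in parentheses is at least $-Cm$ for all $i$, is nonnegative for $i\geq\xi_0m$, and is at least a constant $c>0$ for $i\geq\xi m$. Moreover, for $i\leq\xi'm$ and large $m$, (\ref{xi}) and $z<z_0$ give
$$\frac{v_{i+1}}{v_i}=\frac{m-i}{\delta z(i+1)}\geq\frac{\xi_1}{1-\xi_1}\cdot\frac{(1-\xi')m}{\xi'm+1}\geq\rho$$
for a constant $\rho>1$. Since all $S_i\geq 0$, Lemma~\ref{lem6} yields
$$g\geq S(z)\left(c\epsilon\,v_{\lceil\xi m\rceil}-Cm\,v_{\lceil\xi_0m\rceil}\right)\geq S(z)\,v_{\lceil\xi_0m\rceil}\left(c\epsilon\rho^{(\xi-\xi_0)m-1}-Cm\right).$$
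This is positive once $m$ exceeds some $m_0$ that does not depend on $d$, $k$ or $l$.

Now fix $l\leq m\leq m_0$. We can write $1/G_d=Q_0(1-x_1(d+\varphi))$, where $Q_0$ and $\varphi$ are power series in $x_2,x_3$ with $Q_0(0)=1$, and $\varphi=x_2+x_3+\text{higher terms}$. Therefore
$$g=\sum_{j=0}^{l+m}\binom kj d^{k-j}\,[x_2^lx_3^m]\,\frac{\varphi^j}{Q_0}.$$
The term $j=l+m$ equals $\binom{k}{l+m}\binom{l+m}{l}d^{k-l-m}$. It dominates the others as $k\to\infty$, uniformly in $d\in U$.
\end{proof}

\begin{theorem}
\label{thm1}
Straub's conjecture holds for $a\leq -3$. That is, for such $a$, all coefficients of $h_{a,b}$ are positive if and only if $b<6(1-a)$. When $b=6(1-a)$, the coefficient of $x_1x_2x_3$ is zero and all others are positive.
\end{theorem}
\begin{proof}
The coefficient of $x_1x_2x_3$ is $6(1-a)-b$. We show that all other coefficients are positive when $b\leq 6(1-a)$. Put $\gamma=-a\geq 3$. By (\ref{split}) and the monotonicity in Lemma~\ref{lem3}, we may assume that $\kappa\equiv b/\gamma=6+6/\gamma$, which is at most $8$.

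The terms $B_{p,0}=e_1^p$ of (\ref{split}) contribute positively to every coefficient. By Lemma~\ref{lem4}, it remains to examine $\nu=211$, $221$, $222$, $331$, $422$ and $333$. Each of these receives at most one negative contribution. For $1\leq q\leq 4$ and $\gamma\geq 3$,
$$\gamma^q\eta=\tfrac32\gamma^{q-1}(\gamma-4)\geq -3^q/2.$$
So the negative contributions have absolute value at most $3$, $9$, $36$, $108$, $324$ and $972$, respectively. The corresponding contributions of the powers of $e_1$ are $12$, $30$, $90$, $140$, $420$ and $1680$.
\end{proof}

\begin{theorem}
\label{thm2}
Suppose that either $a\leq -3$ and $b<-9a$, or $-3<a\leq 1$ and $b\leq b^*(a)$. Then all but finitely many coefficients of $h_{a,b}$ are positive. Moreover, there is an absolute constant $N_0$ such that, for every $(a,b)$ satisfying (\ref{region}), all coefficients of $h_{a,b}$ of total degree at least $N_0$ are positive.
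\end{theorem}
\begin{proof}
Let $a<0$ and $\kappa=b/|a|<9$. A term $B_{p,q}$ of degree $N$ in (\ref{split}) has $p+q\geq N/2$. By Lemma~\ref{lem3}, all terms of degree $N\geq 2\kappa/(9-\kappa)$ have nonnegative coefficients, and one of them is $e_1^N$. This proves the first claim for $a\leq -3$. For $-3<a\leq 0$ it follows from Lemma~\ref{lem7} and Lemma~\ref{lem5}(i). For $0\leq a\leq 1$ all coefficients are positive (Straub 2008).

Now assume (\ref{region}). If $a\leq -5/2$, then $\kappa<42/5$, so all coefficients of degree at least $28$ are positive. If $-5/2\leq a\leq 0$, apply Lemma~\ref{lem5}(i) and Lemma~\ref{lem7} with $\mathcal K=[\sqrt{2/7},1]$.
\end{proof}

{\bf Remark.} Theorem~\ref{thm1} also proves, for $a\leq -3$, the conjecture of Straub and Zudilin (2015) that $h_{a,b}$ is positive whenever its diagonal is. By the result of Baryshnikov et al.\ (2018) quoted in Section~1, neither bound on $b$ in Theorem~\ref{thm2} can be raised. We do not treat the ray $b=-9a$, $a\leq-3$.

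The curve $b=b^*(a)$ has a classical interpretation. With $\lambda=1+d$, the generating function of the Laguerre polynomials gives
$$[x_1^kx_2^lx_3^m]\,G_d=\lambda^{k+l+m+1}\int_0^\infty L_k(t)L_l(t)L_m(t)\,e^{-\lambda t}\,dt.$$
These integrals are all positive for $\lambda=3$ (Szeg\H{o} 1933) and for $\lambda=2$ (Askey and Gasper 1977). By Theorem~\ref{thm2}, all but finitely many are positive for every $\lambda>3/2$, and the constant $3/2$ cannot be lowered. The finite exceptional set is uniform near $\lambda=2$, so by continuity all the integrals remain positive for $\lambda$ slightly below $2$. Thus Straub's conjecture also holds for all negative $a$ sufficiently close to $0$. What remains of it is the positivity, for $-3<a<0$, of the finitely many coefficients of degree less than $N_0$.

\end{document}
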